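\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\st}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large Minimal time sliding mode control in Hilbert spaces\\[2pt]
with an arbitrary bound on the controller}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent Abstract. We study the problem of steering one component of the solution of a nonlinear parabolic equation to a prescribed value in minimal time, with controllers bounded by $\rho$. Marinoschi proved the maximum principle for $\rho$ above a threshold, under a structural condition on the coupling. We prove it for every $\rho$ under weaker hypotheses, together with the transversality condition, and show that it is normal above the threshold and for almost every $\rho$ below it. For semilinear systems with a full controller in one component, no condition on the coupling is needed. If the linearized equation is observable, the normal principle holds for an arbitrary target and almost every $\rho$. Counterexamples show that the threshold is sharp, that the coupling condition cannot be dropped in general, and that ``almost every'' cannot be replaced by ``every''.}

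\section{Problem presentation}

Consider the equation
\begin{equation}\label{state}
y'(t)+Ay(t)=Bu(t),\quad t>0,\qquad y(0)=y_0,
\end{equation}
where $A$ is a nonlinear unbounded operator in a Hilbert space $H=H_1\times H_2$ and $B$ maps a Banach space $U$ into $H$. Put $P(y_1,y_2)=(y_1,0)$. For a target $\bar y\in PH$ and a bound $\rho>0$, the problem is
\begin{equation}
\mbox{Minimize }\{T>0;\ \|u(t)\|_U\le\rho\mbox{ a.e.},\ Py(T)=\bar y\}.\tag{$\mathcal P_\rho$}
\end{equation}
The set $\{y;\ Py=\bar y\}$ is the sliding manifold (see \cite{BCGMR}). It reduces to a point when $H_2=\{0\}$, that is, $P=I$. The maximum principle asserts that for an optimal triple $(T^*,u^*,y^*)$ there are $\lambda\ge0$ and $p\not\equiv0$ such that, a.e. on $(0,T^*)$,
\begin{gather}
-p'(t)+A'(y^*(t))^*p(t)=0,\label{adj}\\
\langle B^*p(t),u^*(t)\rangle=-\rho\|B^*p(t)\|_{U^*},\label{max}\\
\rho\|B^*p(t)\|_{U^*}+\langle Ay^*(t),p(t)\rangle=\lambda.\label{ham}
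\end{gather}
It is called \emph{normal} if one can take $\lambda=1$. Since the target has infinite codimension and the equation is smoothing, the finite codimension criterion of \cite{LY} is not available. Approximate adjoint states may blow up, or tend weakly to zero.

For linear equations with $B=P=I$, the principle for targets in $D(A)$, the regularity of the final costate and the existence of singular extremals were investigated by Fattorini \cite{F01,F05,F08}. Local and weak principles for other linear systems are found in \cite{WWXZ,QWY}, and a Hamiltonian criterion for normality in \cite{BP}. For nonlinear equations we refer to Barbu \cite{Ba} and to Fattorini and Frankowska \cite{FF}. For semilinear heat equations with internal control, and for strongly coupled linear systems, the bang-bang property has been derived directly from observability \cite{PWZ,FWYZ}.

The closest work is that of Marinoschi \cite{M}, whose setting we adopt. Her main result, \cite[Theorem 5.5]{M}, gives \eqref{adj}--\eqref{ham} with $\lambda=1$ under hypotheses labelled $(a_1)$--$(a_6)$, $(b_1)$, $(c_1)$, $(d_1)$--$(d_5)$. These require a smooth target, a structural inequality for the coupling, and $\rho>\rho_1$, where $\rho_1$ bounds the controller needed to stay on the manifold. We improve this result in three ways.

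\begin{itemize}
\item \emph{Every bound} (Theorem 5.4). The principle holds for every $\rho$ for which the target is reachable, provided the holding controllers are compact up to a part of norm less than $\rho$. It is normal for $\rho>\rho_1$, which recovers \cite[Theorem 5.5, Corollary 5.6]{M}, and for almost every other $\rho$. We also obtain the transversality condition $(I-P)p(T^*)=0$. The hypotheses $(a_6)$, $(d_1)$ and the first half of $(d_2)$ are not needed.
\item \emph{Every target} (Theorem 5.6). If the linearized equation is observable, the normal principle holds for almost every $\rho$, with no assumption on the target. This covers controllers acting in a subdomain. The case $P=I$, $\bar y=0$ is discussed in \cite[Remark 5.7]{M}.
\item \emph{Every coupling} (Theorem 5.8). For semilinear systems with $PH\subset BU$, the structural inequality is unnecessary, even with cross diffusion in both equations. The principle holds, with transversality, for every $\rho$ if the target is in the domain. It is normal for almost every $\rho$ and any target.
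\end{itemize}

One would like to have the normal principle for all $\rho$, with no condition on the coupling. This is false, as Examples 4--6 show. We leave one case open: $PH\subset BU$, with $A$ not semilinear and the components coupled at top order in both directions.

Several tools are borrowed. The use of Ekeland's principle \cite{E}, and of a compact set to keep a multiplier from vanishing, comes from \cite{FF}. The change of time is classical (see \cite{RZ}). Calmness is due to Clarke \cite{C}, and it was used for almost every value of a constraint level in \cite{BC}. The use of monotonicity at the final time follows \cite{Ba,M}.

Section 2 lists the hypotheses and Section 3 the existence results. Section 4 constructs the approximating problem and Section 5 proves the maximum principles. Applications and counterexamples are in Section 6. The Appendix contains a linear estimate.

\section{Functional framework and basic hypotheses}

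\paragraph{Functional framework.}
Let $V_i\subset H_i$, $i=1,2$, be real Hilbert spaces with dense compact embeddings, and let $V=V_1\times V_2\subset H\subset V^*$. Let $\Gamma:V\to V^*$ be the duality mapping and $D=\Gamma^{-1}H$, with $\|\psi\|_D=\|\Gamma\psi\|_H$. Then $P$ and $Q=I-P$ commute with $\Gamma$ and are orthogonal projections in $D$, $V$, $H$, $V^*$ and $D^*$. The space $U$ is reflexive and $B\in L(U,H)$. Throughout,
\[
y_0\in V,\qquad \bar y\in PH,\qquad Py_0\ne\bar y .
\]

\paragraph{Notation.}
We write $(\cdot,\cdot)$ for the scalar product of $H$, $\langle\cdot,\cdot\rangle$ for dualities, and $\|B^*w\|$ for the norm in $U^*$. A controller has \emph{size} $r$ if $\|u(t)\|_U\le r$ a.e. We put
\[
\mathcal V_T=L^2(0,T;V)\cap W^{1,2}(0,T;V^*)\subset C([0,T];H).
\]
An \emph{adjoint state along $y$} is a solution $p\in\mathcal V_T$ of $-p'+A'(y(t))^*p=0$. A \emph{multiplier} is a pair $(\lambda,p)$ satisfying \eqref{adj}--\eqref{ham}, with $\lambda\ge0$, $p\not\equiv0$ and $p\in\mathcal V_\tau$ for all $\tau<T^*$. H\"older norms include the supremum norm.

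\paragraph{Hypotheses $(h_1)$, $(h_2)$.} These are assumed everywhere.

\medskip
$(h_1)$ $A:V\to V^*$ is G\^ateaux differentiable, $A'$ is bounded on bounded sets, and $y\mapsto A'(y)\psi$ is continuous from $V$ to $V^*$ for each $\psi\in V$. For some $\alpha_1>0$ and $\alpha_2\ge0$,
\begin{equation}\label{mono}
\langle Ay-Az,y-z\rangle\ge\alpha_1\|y-z\|_V^2-\alpha_2\|y-z\|_H^2,\qquad y,z\in V.
\end{equation}

$(h_2)$ For all $T,r>0$ and each $u$ of size $r$, \eqref{state} has a solution $y\in\mathcal V_T$ with $\|y\|_{L^\infty(0,T;V)}\le C(T,r)$.

\medskip
The solution is unique by \eqref{mono}. Both hypotheses follow from $(a_1)$--$(a_5)$, $(b_1)$ of \cite{M}; see \cite[Theorem 3.2]{M}.

\paragraph{Hypotheses $(k_1)$, $(k_2)$.} These are used in Theorem 5.4. Let $W$ be either $H$ or $V^*$, so that $W^*$ is $H$ or $V$.

\medskip
$(k_1)$ $\|Pw\|_W\le C\|B^*w\|$ for $w\in H$. If $W=V^*$, we also require, for $\psi\in D$ and uniformly for $y$ in bounded subsets of $V$,
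\begin{equation}\label{shift}
\|A'(y)\psi\|_H\le C\|\psi\|_D,\qquad (A'(y)\psi,\Gamma\psi)\ge c\|\psi\|_D^2-C\|\psi\|_V^2,\quad c>0.
\end{equation}

$(k_2)_r$ We have $\bar y\in V$, and there are $\rho_0\in[0,\rho)$, $C_0\ge0$, $\delta>0$ and a nonempty compact set $G\subset W^*$ with the following property. For each controller of size $r$ and a.e. $t$ with $|t-T^*|<\delta$, the error $e=Py(t)-\bar y$ satisfies
\begin{equation}\label{coup}
\langle Ay(t),e\rangle\ge-\rho_0\|B^*e\|-\max_{g\in G}|(g,e)|-C_0\|e\|_H^2 .
\end{equation}

\st{Remark 2.1.} The hypotheses of \cite[Theorem 5.5]{M} are the case $W=V^*$, $G=\{0\}$. Indeed, the first part of $(k_1)$ is $(d_3)$. The inequalities \eqref{shift} are the second ones in $(a_4)$ and $(d_2)$, the latter with $v=\Gamma\psi$, extended by density. Hypotheses $(d_4)$, $(d_5)$ provide $\widehat y$ with $\langle Ay(t)-A\widehat y,e\rangle\ge-C\|e\|_H^2$ and
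\[
|\langle A\widehat y,e\rangle|\le\|A\widehat y\|_V\|e\|_{V^*}\le\rho_1\|B^*e\|,
\]
where $\rho_1<\rho$ is, as in the proof given there, independent of the controller. This is $(k_2)_\rho$ with $\rho_0=\rho_1$. In the same way, \cite[Corollary 5.6]{M} corresponds to $W=H$, $G=\{0\}$.

\st{Remark 2.2.} The set $G$ is what removes the restriction on $\rho$. Let $\widehat y=\bar y+Qy(t)$, so that $y(t)-\widehat y=e$. By \eqref{mono},
\[
\langle Ay(t),e\rangle\ge\langle PA\widehat y,e\rangle-\alpha_2\|e\|_H^2 .
\]
Hence \eqref{coup} holds with $\rho_0=0$ if the vectors $PA\widehat y$ stay in a compact subset of $W^*$. For $P=I$ this just means $A\bar y\in W^*$. It also holds, for every $\rho$, if they stay in $B\mathcal E$ with $\mathcal E$ compact in $U$, and $B^{-1}(W^*)$ is dense in $U$. To see this, cover $\mathcal E$ by finitely many balls of radius $\rho_0=\rho/2$ with centres $v_j\in B^{-1}(W^*)$, and take $G=\{Bv_j\}$.

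\paragraph{Hypotheses $(k_3)$, $(k_4)$.} These are used in Theorems 5.6 and 5.8, respectively. They do not involve $\rho$ or $\bar y$.

\medskip
$(k_3)$ Given $0<\tau<T_1<T_2$ and $r>0$, there is $C$ such that
\[
\|p(\tau)\|_H\le C\int_0^T\|B^*p(t)\|\,dt
\]
whenever $T\in[T_1,T_2]$, $u$ has size $r$, and $p$ is an adjoint state along the corresponding $y$ with $p(T)\in PH$.

$(k_4)$ $\|Pw\|_H\le C\|B^*w\|$ for $w\in H$, and $A=L+f$. Here $L\in L(V,V^*)\cap L(D,H)$ satisfies $(L\psi,\Gamma\psi)\ge c\|\psi\|_D^2-C\|\psi\|_V^2$ on $D$, with $c>0$. The map $f:V\to H$ is differentiable, and $f':V\to L(V,H)$ is H\"older continuous on bounded sets, with exponent $\beta\in(0,1]$.

\section{Existence results}

Let $M(t)\in L(V,V^*)$ be measurable and bounded, with $\langle M(t)\psi,\psi\rangle\ge c\|\psi\|_V^2-C\|\psi\|_H^2$. By $(h_1)$ and $(h_2)$, an example is $M(t)=A'(y(t))$. By Lions' theorem \cite{LM}, the Cauchy problem for $Y'+MY=h$ and the backward one for $-p'+M^*p=0$ are uniquely solvable in $\mathcal V_T$, with
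\begin{equation}\label{energy}
\|Y\|_{\mathcal V_T}\le C\big(\|Y(0)\|_H+\|h\|_{L^2(0,T;V^*)}\big),\qquad \|p\|_{\mathcal V_T}\le C\|p(T)\|_H .
\end{equation}
For such a $p$ and any $Y\in\mathcal V_T$,
\begin{equation}\label{dual}
(Y(t_2),p(t_2))-(Y(t_1),p(t_1))=\int_{t_1}^{t_2}\langle Y'+MY,p\rangle\,dt .
\end{equation}

\st{Lemma 3.1.} \emph{Let $u_n$ have size $r$ and $u_n\to u$ weakly in $L^2(0,T;U)$. Then the states satisfy $y_n\to y$ in $C([0,T];H)\cap L^2(0,T;V)$. Moreover, $Ay_n\to Ay$ and $A'(y_n)\psi\to A'(y)\psi$ in $L^2(0,T;V^*)$, for each $\psi\in L^2(0,T;V)$.}

\st{Proof.} The states are uniformly bounded in $V$ and uniformly Lipschitz in $V^*$, so $\|y_n(t)-y_n(s)\|_H^2\le C|t-s|$. By the Arzel\`a--Ascoli theorem, $\{y_n-y\}$ is relatively compact in $C([0,T];H)$. Hence $\omega_n(t)=\int_0^t(B(u_n-u),y_n-y)\,ds$ tends to zero for each $t$, and it is uniformly bounded. By \eqref{mono},
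\[
\tfrac12\|y_n(t)-y(t)\|_H^2+\alpha_1\int_0^t\|y_n-y\|_V^2\,ds\le\alpha_2\int_0^t\|y_n-y\|_H^2\,ds+\omega_n(t).
\]
Gronwall's lemma and compactness give the first assertion. The others follow from $(h_1)$ by dominated convergence.\fin

Let $\mathcal T(\rho)\in[0,\infty]$ be the infimum in $(\mathcal P_\rho)$. We call $\rho$ \emph{calm} if $\mathcal T(\rho)<\infty$ and there are $K\ge0$, $\eta>0$ with
\begin{equation}\label{calm}
\mathcal T(r)+K(r-\rho)\ge\mathcal T(\rho)\quad\mbox{for }r\in[\rho,\rho+\eta].
\end{equation}

\st{Theorem 3.2.} \emph{If $\mathcal T(\rho)<\infty$, then $(\mathcal P_\rho)$ has a solution and $\mathcal T(\rho)>0$. Almost every $\rho$ with $\mathcal T(\rho)<\infty$ is calm.}

\st{Proof.} Apply Lemma 3.1 to a minimizing sequence and use $Py_0\ne\bar y$. The function $\mathcal T$ is nonincreasing, so it is differentiable a.e. on the half-line where it is finite. At a point of differentiability, \eqref{calm} holds for any $K>|\mathcal T'(\rho)|$ and small $\eta$.\fin

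\section{The approximating problem}

Fix any solution $(T^*,u^*)$ of $(\mathcal P_\rho)$, and extend $u^*$ by zero. Fix $K\ge0$ and $\eta\ge0$ satisfying \eqref{calm}. The choice $\eta=0$ is always possible, and $\eta>0$ is possible when $\rho$ is calm.

We treat the bound and the speed of time as additional controllers. Let $\mathcal I=(0,2T^*)$, and let $\mathcal X$ be the set of $a=(S,r,\theta,w)$ such that
\[
T^*/2\le S\le2T^*,\qquad \rho\le r\le\rho+\eta,\qquad \tfrac12\le\theta(s)\le2,\qquad\|w(s)\|_U\le1,
\]
where $\theta$ and $w$ are measurable on $\mathcal I$. It is complete for the metric
\[
d(a,\tilde a)=|S-\tilde S|+|r-\tilde r|+\|\theta-\tilde\theta\|_{L^\infty(\mathcal I)}+\|w-\tilde w\|_{L^1(\mathcal I;U)}.
\]
To $a$ we associate $t(s)=\int_0^s\theta$, the time $T=t(S)$, and the controller $u(t(s))=rw(s)$, extended by zero to $(0,4T^*)$. If $y$ is its state, then $x(s)=y(t(s))$ solves
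\begin{equation}\label{resc}
x'+\theta Ax=r\theta Bw,\qquad x(0)=y_0 .
\end{equation}
Subtracting two such equations and using \eqref{mono} and $(h_2)$, we get
\begin{equation}\label{lip}
\|x-\tilde x\|_{C(\bar{\mathcal I};H)\cap L^2(\mathcal I;V)}\le C\big(|r-\tilde r|+\|\theta-\tilde\theta\|_{L^\infty}+\|w-\tilde w\|_{L^2(\mathcal I;U)}\big).
\end{equation}
Since $\|w-\tilde w\|_{L^2}^2\le2\|w-\tilde w\|_{L^1}$, the functional
\[
J_n(a)=T+K(r-\rho)+\frac n2\|Py(T)-\bar y\|_H^2
\]
is continuous on $\mathcal X$. For $a^*=(T^*,\rho,1,u^*/\rho)$ we have $J_n(a^*)=T^*$.

\st{Theorem 4.1.} \emph{There are $\delta_n\to0$ and $a_n=(S_n,r_n,\theta_n,w_n)\in\mathcal X$ such that $d(a_n,a^*)\le\delta_n$ and}
\begin{equation}\label{eke}
J_n(a)\ge J_n(a_n)-\delta_n\,d(a,a_n),\qquad a\in\mathcal X .
\end{equation}
\emph{The associated $T_n,u_n,y_n$ and $e_n=Py_n(T_n)-\bar y$ satisfy $T_n\to T^*$, $n\|e_n\|_H^2\to0$, and $u_n\to u^*$ weakly in $L^2(0,4T^*;U)$.}

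\st{Proof.} The numbers $\mu_n=\inf J_n\le T^*$ are nondecreasing. Choose $\tilde a_n$ with $J_n(\tilde a_n)\le\mu_n+1/n$. On a subsequence, the associated times, bounds and controllers converge, the last ones weakly, to some $T$, $r$ and $u$, with $u$ of size $r$. By Lemma 3.1, the state of $u$ satisfies $Py(T)=\bar y$. Thus
\[
\lim\mu_n\ge T+K(r-\rho)\ge\mathcal T(r)+K(r-\rho)\ge T^* .
\]
Take $\delta_n=(T^*-\mu_n+1/n)^{1/2}\to0$. Ekeland's principle \cite{E} gives $a_n$ satisfying \eqref{eke}, $d(a_n,a^*)\le\delta_n$ and $J_n(a_n)\le T^*$. It follows that $T_n\to T^*$ and $\frac n2\|e_n\|_H^2\le T^*-T_n\to0$. Finally, for continuous $\phi:[0,4T^*]\to U^*$,
\[
\int_0^{4T^*}\langle\phi,u_n\rangle\,dt=\int_{\mathcal I}\langle\phi(t_n(s)),r_n\theta_nw_n\rangle\,ds\to\int_{\mathcal I}\langle\phi,u^*\rangle\,ds .
\]
Since $u_n$ is bounded, this proves the weak convergence.\fin

\section{The maximum principle}

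\subsection{The first order variations and the dual system}

Let $p_n$ be the adjoint state along $y_n$ on $(0,T_n)$ with
\[
p_n(T_n)=ne_n\in PH .
\]

\st{Proposition 5.1.} \emph{Write $a_n=(S,r,\theta,w)$, $x(s)=y_n(t(s))$ and $q(s)=p_n(t(s))$. Let $\dot a=(0,\dot r,\dot\theta,\dot w)$ be such that $a_n+h\dot a\in\mathcal X$ for small $h>0$, and put
\[
\Phi=\dot\theta\,(rBw-Ax)+\theta B(\dot rw+r\dot w).
\]
Then}
\begin{equation}\label{var}
K\dot r+\int_0^S\big(\dot\theta+\langle\Phi,q\rangle\big)\,ds\ge-\delta_n\big(|\dot r|+\|\dot\theta\|_{L^\infty}+\|\dot w\|_{L^1}\big).
\end{equation}

\st{Proof.} Let $x_h$ solve \eqref{resc} for $a_n+h\dot a$. By \eqref{lip}, $x_h\to x$ in $L^2(\mathcal I;V)$. The quotient $Y_h=(x_h-x)/h$ solves
\[
Y_h'+\theta M_hY_h=\Phi_h,\qquad Y_h(0)=0,\qquad M_h\psi=\int_0^1A'(x+\sigma(x_h-x))\psi\,d\sigma,
\]
where $\Phi_h\to\Phi$ in $L^2(\mathcal I;V^*)$. The operators $M_h$ are bounded and coercive as in Section 3, uniformly in $h$. Let $Y'+\theta A'(x)Y=\Phi$, $Y(0)=0$. Then
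\[
(Y_h-Y)'+\theta M_h(Y_h-Y)=\Phi_h-\Phi-\theta(M_h-A'(x))Y .
\]
The right-hand side tends to zero in $L^2(\mathcal I;V^*)$ by $(h_1)$ and dominated convergence. By \eqref{energy}, $Y_h(S)\to Y(S)$ in $H$. So the derivative of the last term of $J_n$ is $(Y(S),ne_n)$. Since $-q'+\theta A'(x)^*q=0$, it equals $\int_0^S\langle\Phi,q\rangle\,ds$ by \eqref{dual}. Now \eqref{var} follows from \eqref{eke}.\fin

\subsection{Approximating optimality conditions}

\st{Proposition 5.2.} \emph{As $n\to\infty$,}
\begin{gather}
\int_0^{T_n}\big(r_n\|B^*p_n\|+\langle B^*p_n,u_n\rangle\big)\,dt\to0,\label{amax}\\
\int_0^{T_n}\big|1+\langle Bu_n-Ay_n,p_n\rangle\big|\,dt\to0,\label{aham}
\end{gather}
\emph{and the integrand in \eqref{amax} is nonnegative. If $\eta>0$, then}
\begin{equation}\label{amass}
\limsup_{n\to\infty}\int_0^{T_n}\|B^*p_n\|\,dt\le K .
\end{equation}
\emph{If $(k_2)_{\rho+\eta}$ holds, then}
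\begin{equation}\label{aend}
(\rho-\rho_0)\|B^*p_n(T_n)\|\le1+\max_{g\in G}|(g,p_n(T_n))|+o(1).
\end{equation}

\st{Proof.} We take $n$ large, vary one component at a time in \eqref{var}, and use $dt=\theta\,ds$.

First let $\dot w=\tilde w-w$, where $\tilde w$ is a step function with $\|\tilde w\|_U\le1$. Since $B^*q$ is continuous, minimizing over $\tilde w$ bounds the integral in \eqref{amax} by $4T^*\delta_n$.

Next, $\|\theta_n-1\|_{L^\infty}<1/2$, so any bounded $\dot\theta$ is allowed. The choice $\dot\theta=-\mathrm{sign}\,(1+\langle rBw-Ax,q\rangle)$ on $(0,S)$ bounds the integral in \eqref{aham} by $2\delta_n$.

If $\eta>0$, then $r_n<\rho+\eta$ and $\dot r=1$ is allowed. This gives
\[
K+\frac1{r_n}\int_0^{T_n}\langle B^*p_n,u_n\rangle\,dt\ge-\delta_n ,
\]
and \eqref{amass} follows from \eqref{amax}.

For \eqref{aend}, fix $v\in U$ with $\|v\|_U\le1$. Replace $S_n$ by $S_n+h$, and $w_n$ by $v$ on $(S_n,S_n+h)$. The new element of $\mathcal X$ is within $3h$ of $a_n$, and its time is $T_n+k$ with $h/2\le k\le2h$. On $(T_n,T_n+k)$, its error $e(t)=Py(t)-\bar y$ satisfies, by \eqref{coup},
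\[
\tfrac12\tfrac d{dt}\|e\|_H^2=\langle r_nBv-Ay,e\rangle\le r_n\langle B^*e,v\rangle+\rho_0\|B^*e\|+\max_{g\in G}|(g,e)|+C_0\|e\|_H^2 .
\]
The last expression is continuous in $e\in H$. Insert this in \eqref{eke}, divide by $k$ and let $h\to0$:
\[
-6\delta_n\le1+r_n\langle B^*p_n(T_n),v\rangle+\rho_0\|B^*p_n(T_n)\|+\max_{g\in G}|(g,p_n(T_n))|+C_0n\|e_n\|_H^2 .
\]
Minimize over $v$ and use $r_n\ge\rho$ and $n\|e_n\|_H^2\to0$.\fin

The errors above are small compared with $1$, so they remain small after division by any $N_n\ge1$. We choose a different $N_n$ in each theorem.

\st{Lemma 5.3.} \emph{Let $N_n\ge1$ and $q_n=p_n/N_n$. Assume that $\limsup\|q_n(\tau)\|_H<\infty$ for each $\tau\in(0,T^*)$. Then, on a subsequence, $1/N_n\to\lambda$ and, for each $\tau<T^*$,
\[
q_n\to p\ \mbox{ weakly in }\mathcal V_\tau\mbox{ and strongly in }L^2(0,\tau;H).
\]
The pair $(\lambda,p)$ satisfies \eqref{adj}--\eqref{ham}. In particular, $p\equiv0$ implies $\lambda=0$.}

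\st{Proof.} The convergences follow from \eqref{energy}, the Aubin--Lions lemma and a diagonal argument. For $\psi\in L^2(0,\tau;V)$, Lemma 3.1 lets us pass to the limit in
\[
\int_0^\tau\big(-\langle q_n',\psi\rangle+\langle A'(y_n)\psi,q_n\rangle\big)\,dt=0,
\]
which gives \eqref{adj}. Since $B^*q_n\to B^*p$ in $L^2(0,\tau;U^*)$, \eqref{amax} gives $\int_0^\tau(\rho\|B^*p\|+\langle B^*p,u^*\rangle)\,dt=0$, hence \eqref{max}. By \eqref{amax} and \eqref{aham},
\[
r_n\|B^*q_n\|+\langle Ay_n,q_n\rangle-1/N_n\to0\quad\mbox{in }L^1(0,\tau).
\]
As $Ay_n\to Ay^*$ in $L^2(0,\tau;V^*)$, we have $\langle Ay_n,q_n\rangle\to\langle Ay^*,p\rangle$ weakly in $L^1(0,\tau)$. This gives \eqref{ham}.\fin

Note that the convergence also implies $q_n(t)\to p(t)$ weakly in $H$ for each $t<T^*$.

\subsection{Optimality conditions for $(\mathcal P_\rho)$}

\st{Theorem 5.4.} \emph{Let $\rho>0$, let $(T^*,u^*)$ be any solution of $(\mathcal P_\rho)$, and assume $(k_1)$ and $(k_2)_\rho$. Then there is a multiplier $(\lambda,p)$ with
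\[
p\in C([0,T^*];W)\cap L^2(0,T^*;H),\qquad p(T^*)\ne0,\qquad Qp(T^*)=0,
\]
and $B^*p(t)\ne0$ for all $t<T^*$ close to $T^*$. One can take $\lambda=1$ in each of the following cases:}

(i) \emph{$G=\{0\}$;}

(ii) \emph{$\rho$ is calm and $(k_2)_r$ holds for some $r>\rho$.}

\st{Proof.} Take $\eta=0$, except in case (ii), where we take $\eta>0$ small. We first show that adjoint states along $y_n$ or $y^*$ satisfy
\begin{equation}\label{West}
\|p\|_{C([0,T];W)}+\|p\|_{L^2(0,T;H)}+\|p'\|_{L^2(0,T;D^*)}\le C\|p(T)\|_W ,
\end{equation}
with $C$ independent of $n$ and of $T\le4T^*$. If $W=H$, this is contained in \eqref{energy}. If $W=V^*$, apply \eqref{shift} to $\psi=\Gamma^{-1}p$:
\[
\tfrac12\tfrac d{dt}\|p\|_{V^*}^2=(A'(y)\Gamma^{-1}p,p)\ge c\|p\|_H^2-C\|p\|_{V^*}^2 .
\]
The first inequality in \eqref{shift} gives $\|p'\|_{D^*}\le C\|p\|_H$. Gronwall's lemma now yields \eqref{West}.

Let $N_n=1+\|B^*p_n(T_n)\|$. Since $q_n(T_n)\in PH$, it is bounded in $W$ by $(k_1)$. By \eqref{energy} and \eqref{West},
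\[
(T_n-\tau)\|q_n(\tau)\|_H^2\le C\int_\tau^{T_n}\|q_n\|_H^2\,dt\le C ,
\]
so Lemma 5.3 applies. We may also assume that $q_n(T_n)\to\zeta$ weakly in $W$, and then $Q\zeta=0$.

The limit $p$ belongs to $\mathcal V_{T^*}$ if $W=H$, and to $L^2(0,T^*;H)\cap W^{1,2}(0,T^*;D^*)$ if $W=V^*$. In both cases $p\in C([0,T^*];W)$, see \cite{LM}. From $\|q_n(T_n)-q_n(t)\|_{D^*}\le C(T_n-t)^{1/2}$ we deduce $p(T^*)=\zeta$.

Suppose that $\zeta=0$. Applying \eqref{West} on $(0,\tau)$ and letting $\tau\to T^*$, we find $p\equiv0$, hence $1/N_n\to0$. Since $G$ is compact in $W^*$, the weak convergence to zero gives $\max_G|(g,q_n(T_n))|\to0$. Dividing \eqref{aend} by $N_n$, we obtain $\|B^*q_n(T_n)\|\to0$. This contradicts
\[
1/N_n+\|B^*q_n(T_n)\|=1 .
\]
So $P\zeta=\zeta\ne0$. Therefore $Pp(t)\ne0$ near $T^*$, and $B^*p(t)\ne0$ there by $(k_1)$.

In case (i), \eqref{aend} shows that $N_n$ is bounded, so $\lambda>0$. In case (ii), \eqref{amass} gives $0<\int_0^{T^*}\|B^*p\|\,dt\le K\lambda$. In both cases we divide $p$ by $\lambda$.\fin

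Since Theorem 5.4 has no threshold, it can be applied to subarcs of an optimal trajectory. This removes every condition on the target when the controller is full.

\st{Corollary 5.5.} \emph{Let $U=H$ and $B=P=I$, let $\rho>0$ and $\bar y\in H$ be arbitrary, and let $(T^*,u^*)$ solve $(\mathcal P_\rho)$. Assume that $Ay^*(t)\in H$ for a.e. $t$, and that an adjoint state along $y^*$ which vanishes at one time vanishes identically. Then there is a multiplier with $p(t)\ne0$ for all $t<T^*$, and $u^*=-\rho\,p/\|p\|_H$ a.e.}

\st{Proof.} Choose $\tau_k\uparrow T^*$ with $Ay^*(\tau_k)\in H$. The pair $(\tau_k,u^*)$ is optimal for the target $y^*(\tau_k)$, since otherwise $\bar y$ would be reached before $T^*$. By Remark 2.2 and Theorem 5.4 with $W=H$, it has a multiplier $(\lambda_k,p^k)$ with $p^k\in C([0,\tau_k];H)$. This function never vanishes, and we normalize it by $\|p^k(0)\|_H=1$. By \eqref{max} and continuity, $p^{k+1}(\tau_k)$ is a positive multiple of $p^k(\tau_k)$. Uniqueness and the normalization give $p^{k+1}=p^k$ on $[0,\tau_k]$, and then $\lambda_{k+1}=\lambda_k$. So the $p^k$ define one multiplier on $[0,T^*)$.\fin

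The first assumption holds in the setting of \cite{M}. The second is backward uniqueness, which is known for heat equations with bounded potentials \cite{BT}.

\st{Theorem 5.6.} \emph{Assume $(k_3)$ and let $\bar y\in PH$ be arbitrary. For every calm $\rho$, hence for almost every $\rho$ with $\mathcal T(\rho)<\infty$, each solution of $(\mathcal P_\rho)$ has a multiplier with
\[
\lambda=1,\qquad\int_0^{T^*}\|B^*p(t)\|\,dt\le K ,
\]
where $K$ is the constant in \eqref{calm}. If $P=I$, then $B^*p\not\equiv0$.}

\st{Proof.} Take $\eta>0$ and $N_n=1$. By \eqref{amass} and $(k_3)$, $p_n(\tau)$ is bounded for each $\tau\in(0,T^*)$. Lemma 5.3 gives \eqref{adj}--\eqref{ham} with $\lambda=1$, and this forces $p\not\equiv0$. The integral bound follows from \eqref{amass}. If $P=I$, then $(k_3)$ applies to $p$ on each $(0,T)$ with $T<T^*$, so $B^*p\equiv0$ would imply $p\equiv0$.\fin

\subsection{Semilinear systems with arbitrary coupling}

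We now assume $(k_4)$. Here $PA(\bar y+Qy(t))$ may contain derivatives of top order of the uncontrolled component, so Remark 2.2 does not apply.

By \eqref{mono} and $(k_4)$, after adding a large multiple of the identity to $L$ and subtracting it from $f$, we have
\begin{equation}\label{Lco}
\langle L\psi,\psi\rangle\ge c\|\psi\|_V^2\ \mbox{ on }V,\qquad(L\psi,\Gamma\psi)\ge c\|\psi\|_D^2\ \mbox{ on }D .
\end{equation}
Fix $t_0,T_2,r>0$ and put $\gamma=\beta/4$. A state with controller of size $r$ has the form $y=e^{-tL}y_0+Z$, where $Z(0)=0$ and $Z'+LZ=Bu-f(y)$ is bounded in $H$. By Lemma 7.1 with $F=0$,
\begin{equation}\label{hold}
\|y\|_{C^{1/4}([t_0,T_2];V)}\le C,\qquad\|f'(y)\|_{C^\gamma([t_0,T_2];L(V,H))}\le C .
\end{equation}
Write $M(s)=L+f'(y(s))$. The next lemma shows that the observed component controls the whole adjoint state.

\st{Lemma 5.7.} \emph{Let $2t_0\le T\le T_2$, let $p$ be an adjoint state along $y$ with $p(T)\in PH$, and put $m=\int_0^T\|B^*p\|\,ds$. For $t_0\le t<T$ and $g\in C^{\gamma/2}([t,T];H)$,}
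\begin{gather}
\Big|\int_t^T(g,p)\,ds\Big|\le Cm\,\|g\|_{C^{\gamma/2}([t,T];H)},\label{key}\\
\sup_{t_0\le s\le T}\|p(s)\|_{D^*}\le Cm,\qquad\|p(t)\|_H\le\frac{Cm}{(T-t)^2},\label{obs}
\end{gather}
\emph{where $C$ is independent of $u,p,g,t,T$. In particular, $(k_3)$ holds.}

\st{Proof.} Let $Z$, with values in $QV$, solve $Z'+QMZ=Qg$, $Z(t)=0$. By Lemma 7.1, $\|Z\|_{C([t,T];D)}\le C\|g\|_{C^{\gamma/2}}$. We have $Z'+MZ=Qg+PMZ$ and $(Z(T),p(T))=0$. So \eqref{dual} gives $\int_t^T(Qg+PMZ,p)\,ds=0$, that is,
\[
\int_t^T(g,p)\,ds=\int_t^T(g-MZ,Pp)\,ds .
\]
Since $\|Pp\|_H\le C\|B^*p\|$, this proves \eqref{key}.

For $\psi\in D$, we have
\begin{equation}\label{incr}
(p(T)-p(t),\psi)=\int_t^T(M\psi,p)\,ds .
\end{equation}
By \eqref{hold} and \eqref{key}, $\|p(T)-p(t)\|_{D^*}\le Cm$. As $p(T)=Pp(T)$, it follows that $\|p(T)\|_{D^*}\le C\|B^*p(t)\|+Cm$. Averaging over $t\in(t_0,T)$ gives the first bound in \eqref{obs}.

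Finally, let $Y'+MY=0$ on $(t,T)$, with $Y(t)=\psi\in H$. The functions $Z_1=(s-t)Y$ and $Z_2=(s-t)^2Y$ vanish at $s=t$ and solve $Z_1'+MZ_1=Y$, $Z_2'+MZ_2=2Z_1$. By \eqref{energy} and two applications of Lemma 7.1,
\begin{equation}\label{smooth}
Y\in C((t,T];D),\qquad\|Y(T)\|_D\le C(T-t)^{-2}\|\psi\|_H .
\end{equation}
Since $(p(t),\psi)=(p(T),Y(T))$, the second bound in \eqref{obs} follows.\fin

\st{Theorem 5.8.} \emph{Assume $(k_4)$ and let $(T^*,u^*)$ be any solution of $(\mathcal P_\rho)$. Suppose that one of the following holds:}

(i) \emph{$\bar y\in PD$, and $\rho>0$ is arbitrary;}

(ii) \emph{$\rho$ is calm, and $\bar y\in PH$ is arbitrary.}

\noindent\emph{Then there is a multiplier with $B^*p\in L^1(0,T^*;U^*)$ and $B^*p(t)\ne0$ for $t$ close to $T^*$. As $t\uparrow T^*$, $p(t)$ converges weakly in $D^*$ to a limit $p(T^*)\ne0$ with $Qp(T^*)=0$. In case} (ii) \emph{one can take $\lambda=1$.}

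\st{Proof.} Take $\eta=0$ in case (i) and $\eta>0$ in case (ii). Let
\[
t_0=T^*/4,\qquad T_2=4T^*,\qquad N_n=1+\int_0^{T_n}\|B^*p_n\|\,dt .
\]
By Lemma 5.7, Lemma 5.3 applies and gives $(\lambda,p)$, with $\int_0^{T^*}\|B^*p\|\,dt\le1$. By \eqref{obs}, we may assume that $q_n(T_n)\to\zeta$ weakly in $D^*$, and then $Q\zeta=0$. By \eqref{hold} and Lemma 3.1, $y_n(T_n)\to y^*(T^*)$ in $V$.

\emph{Step 1.} Let $g_n$ be bounded in $C^\gamma([t_0,T_n];H)$, with $g_n(T_n)\to g$ in $H$. We claim that
\begin{equation}\label{tail}
\lim_{t\uparrow T^*}\ \limsup_{n\to\infty}\Big|\int_t^{T_n}(g_n,q_n)\,ds\Big|=0 .
\end{equation}
For $\psi\in D$,
\[
\|g_n-\psi\|_{C^{\gamma/2}([t,T_n];H)}\le\|g_n(T_n)-\psi\|_H+C(T_n-t)^{\gamma/2}.
\]
Apply \eqref{key} to $g_n-\psi$, and the first bound in \eqref{obs} to the term with $\psi$. The upper limit in \eqref{tail} is then at most
\[
C\|g-\psi\|_H+C(T^*-t)^{\gamma/2}+C(T^*-t)\|\psi\|_D .
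\]
Let $t\uparrow T^*$, and then $\psi\to g$ in $H$. This proves the claim.

\emph{Step 2.} Apply \eqref{incr} to $q_n$, and \eqref{tail} to $g_n=(L+f'(y_n))\psi$, with $\psi\in D$. We find that $p(t)\to\zeta$ weakly in $D^*$ as $t\uparrow T^*$. For $t\ge t_0$, take $Y$ as in \eqref{smooth}, along $y^*$. Then
\[
(p(t),Y(t))=\lim_{s\uparrow T^*}(p(s),Y(s))=\langle\zeta,Y(T^*)\rangle .
\]
Hence $\zeta=0$ implies $p\equiv0$. Thus, if $p\not\equiv0$, then $P\zeta=\zeta\ne0$, so $Pp(t)$ and $B^*p(t)$ are nonzero near $T^*$. It remains to prove that $p\not\equiv0$.

\emph{Step 3.} In case (ii), $N_n$ is bounded by \eqref{amass}. Hence $\lambda>0$ and $p\not\equiv0$, and we divide by $\lambda$.

In case (i), put
\[
g_n=Ay_n-A'(y_n)(y_n-\bar y)=L\bar y+f(y_n)-f'(y_n)(y_n-\bar y).
\]
By \eqref{hold}, these functions satisfy the assumptions of Step 1. Apply \eqref{dual} to $y_n-\bar y$ and $q_n$:
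\[
\frac{n\|e_n\|_H^2}{N_n}-(y_n(t)-\bar y,q_n(t))=\int_t^{T_n}(Bu_n-g_n,q_n)\,ds .
\]
Together with \eqref{amax}, this gives, for fixed $t\in(t_0,T^*)$,
\begin{equation}\label{noconc}
\rho\int_t^{T_n}\|B^*q_n\|\,ds\le(y_n(t)-\bar y,q_n(t))+\Big|\int_t^{T_n}(g_n,q_n)\,ds\Big|+o(1).
\end{equation}
Suppose that $p\equiv0$. Then $1/N_n\to0$, $\int_0^t\|B^*q_n\|\,ds\to0$, and $q_n(t)\to0$ weakly in $H$. By the definition of $N_n$, the left-hand side of \eqref{noconc} tends to $\rho$. The first term on the right tends to zero. Letting $t\uparrow T^*$ and using \eqref{tail}, we get $\rho\le0$, a contradiction.\fin

In Theorems 5.6 and 5.8 the function $B^*p$ is integrable; we do not claim that it is bounded near $T^*$.

\section{Examples}

In Examples 1--3, $\Omega\subset\mathbb R^d$ is a smooth bounded domain, $d\le3$, the initial data belong to $V$, and only bounds with $\mathcal T(\rho)<\infty$ are considered. Examples 4--6 are counterexamples.

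\paragraph{Example 1. Reaction-diffusion systems.}
Consider the system of \cite[Example 3]{M},
\[
y_t-D_1\Delta y+f(y,z)=u,\qquad z_t-D_2\Delta z+g(y,z)=0,
\]
with Neumann conditions, $D_i>0$, and $f,g\in C^1(\mathbb R^2)$ with bounded gradients. Take $H_i=L^2(\Omega)$, $V_i=H^1(\Omega)$, $\Gamma=I-\Delta$, $U=L^4(\Omega)$ and $W=V^*$. The linearized operator is $\mathrm{diag}(D_1,D_2)\Gamma$ plus a uniformly bounded operator in $H$, and $H^1\subset L^4$. So $(k_1)$ holds.

Let $\bar y\in PD$ with $\Delta\bar y\in L^4(\Omega)$. Since $z(t)$ is bounded in $H^1$, the functions $-D_1\Delta\bar y+f(\bar y,z(t))$ stay in a compact subset of $L^4$. By Remark 2.2, Theorem 5.4 applies for every $\rho$, and the multiplier is normal for almost every $\rho$. In \cite{M}, $\rho$ had to be large and $\Delta\bar y\in H^1(\Omega)$.

\paragraph{Example 2. Cross diffusion and phase field systems.}
Consider
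\[
\mathbf y_t-\mathbb D\Delta\mathbf y+\mathbf f(\mathbf y)=(u,0),
\]
with Neumann conditions, $H$ and $V$ as above, and $U=L^2(\Omega)$. Let $\mathbb D$ be any constant $2\times2$ matrix with positive definite symmetric part. Let $\mathbf f\in C^2$ satisfy $\mathbf f(0)=0$, $|\mathbf f''(\xi)|\le C(1+|\xi|)$ and $\mathbf f'(\xi)v\cdot v\ge-C|v|^2$. Testing by $\Gamma\mathbf y$ gives $(h_2)$. Hypothesis $(k_4)$ holds with $L=\mathbb D\Gamma$ and $\beta=1$, because $H^1\subset L^6$. So Theorem 5.8 applies, however large the cross diffusion. After rescaling the phase variable, this includes the Caginalp system with the double-well potential.

\paragraph{Example 3. Controllers acting in a subdomain.}
Consider $y_t-\Delta y+f(y)=1_\omega u$ with Dirichlet conditions. Here $\omega\subset\Omega$ is open and nonempty, $f\in C^1(\mathbb R)$ has bounded derivative, $H=U=L^2(\Omega)$ and $P=I$. By \cite{FZ}, solutions of $-p_t-\Delta p+ap=0$ with Dirichlet conditions satisfy
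\[
\|p(\tau)\|_{L^2(\Omega)}\le C\int_\tau^T\!\!\int_\omega|p|\,dx\,dt,
\]
with $C$ locally uniform in $T-\tau>0$ and $\|a\|_\infty$. This implies $(k_3)$. By Theorem 5.6, the normal maximum principle holds for every target in $L^2(\Omega)$ and almost every $\rho$.

\paragraph{Example 4. The threshold for normality is sharp.}
Identify $V=H=U=\mathbb R^2$ with $\mathbb C$, and take
\[
Ay=iy,\qquad B=P=I,\qquad\bar y=1,\qquad\rho=1,\qquad y_0=(1-i)e^{i}.
\]
Since $(e^{it}y)'=e^{it}u$, the target is reachable at time $T$ if and only if $|e^{iT}-y_0|\le T$. Equality holds at $T=1$. For $T<1$,
\[
|e^{iT}-y_0|\ge1-|e^i-e^{iT}|>T .
\]
Thus $T^*=1$ and $u^*(t)=ie^{i(1-t)}$. By \eqref{max} and \eqref{ham}, any multiplier satisfies $\lambda=-((y^*)'(t),p(t))$. As $(y^*)'(1)=0$, we get $\lambda=0$.

Here \eqref{coup} holds with $G=\{0\}$ and $\rho_0=|A\bar y|=\rho$. So the strict inequality $\rho_0<\rho$ is needed in Theorem 5.4(i), and calmness is needed for normality in Theorems 5.4(ii) and 5.8(ii).

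\paragraph{Example 5. The coupling condition cannot be dropped.}
Let $H_1=\ell^2$, $H_2=V_2=\mathbb R^2$, $(\Gamma y)_k=k^4y_k$ on the first component, and $b_k=k^{-2/3}$. Let $\|u\|_U^2=\sum k^2u_k^2$, and let $B$ be the inclusion into $H_1$. Consider
\[
y'+\Gamma y-z_1b=u,\qquad z_1'+z_2=0,\qquad z_2'=0,
\]
with $y(0)=\Gamma^{-1}b$, $z(0)=(1,1)$ and the target $y(T)=0$. The operator $A$ is linear, and $A-\Gamma$ is bounded in $H$. Hence $(k_1)$ holds with $W=V^*$, and so do $(a_1)$--$(a_6)$, $(b_1)$ and $(d_1)$--$(d_3)$ of \cite{M}, with $\alpha=1/2$.

We have $z_1=1-t$ and
\[
y(T)=(1-T)\Gamma^{-1}b+\int_0^Te^{-(T-s)\Gamma}\big(u(s)+\Gamma^{-1}b\big)\,ds .
\]
For $u$ of size $\rho$, this gives $|k^4y_k(T)-(1-T)b_k|\le\rho/k+k^{-4}b_k$. Since $kb_k\to\infty$, the target can be reached only at $T=1$. It is reached then by $u^*=-\Gamma^{-1}b$.

Therefore, for \emph{every} $\rho>\|\Gamma^{-1}b\|_U$, the controller $u^*$ is optimal and lies in the interior of the ball. Condition \eqref{max} forces $B^*p\equiv0$, that is, $Pp\equiv0$, so it says nothing about $u^*$. Then $Qp$ solves a homogeneous linear system in $\mathbb R^2$, and $Qp(T^*)=0$ would force $p\equiv0$. Thus Theorem 5.4 fails without $(k_2)$. Also, in Theorem 5.8 the first inequality of $(k_4)$ cannot be weakened to $(d_1)$ and $(d_3)$.

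\paragraph{Example 6. At an exceptional bound there may be no multiplier.}
Let $H=\ell^2$, $P=I$, $(Ay)_k=k^2y_k$, $U=\mathbb R$ and $(Bu)_k=u/k$. The M\"untz--Schwartz inequality \cite{S} states that, for $\ell,\epsilon>0$,
\[
|c_k|\le C_{\ell,\epsilon}\,e^{\epsilon k^2}\int_0^\ell\Big|\sum_jc_je^{-j^2s}\Big|\,ds .
\]
Taking $\ell=T_1-\tau$ and $\epsilon=\ell/2$, we obtain $(k_3)$. By duality, any state $y$ can be steered to zero in unit time by a controller of size $C\|y\|_H$.

Let $\rho=1$ and $y_0=(1,0,0,\dots)$. Since the free solution decays, $y_0$ can be steered to zero with $|u|\le1$. Let $t_1>0$ be the minimal time for this. Now take the target $\bar y\in D$ given by
\[
\bar y_k=\frac1k\int_0^1e^{-k^2s}\,ds .
\]
If $|u|\le1$ and $y(T)=\bar y$, then
\[
\int_0^Te^{-k^2s}u(T-s)\,ds=\int_0^1e^{-k^2s}\,ds,\qquad k\ge2 .
\]
Hence $T\ge1$ and $\int_0^1e^{-k^2s}(1-u(T-s))\,ds\le e^{-k^2}$. Letting $k\to\infty$ shows that $u=1$ a.e. on $(T-1,T)$. It follows that $e^{-A}y(T-1)=0$, so $y(T-1)=0$. Conversely, a null controller followed by $u=1$ for a unit time reaches $\bar y$. Thus $T^*=t_1+1$, and every optimal state has $y^*(t_1)=0$.

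Suppose that a multiplier exists, normal or not. Choose $\tau\in(t_1,T^*)$ with $p(\tau)\ne0$. For $t<\tau$, the function
\[
B^*p(t)=\sum_kk^{-1}p_k(\tau)e^{-k^2(\tau-t)}
\]
is real analytic and not identically zero. By \eqref{max}, $u^*$ is constant, equal to $\pm1$, on some interval $(t_1-\epsilon,t_1)$. Then $k^3y_k^*(t_1)\to\pm1$, which contradicts $y^*(t_1)=0$. So Theorem 5.6 does not extend to every $\rho$, even if $\lambda=0$ is allowed.

\section{Appendix}

Assume \eqref{Lco}. By the Lax--Milgram lemma, applied to the form $(L\psi,\Gamma\phi)$, the maps $L:D\to H$ and $QL:QD\to QH$ are isomorphisms. Both operators come from coercive forms, on $V$ and $QV$. Hence their negatives generate bounded analytic semigroups in $H$ and $QH$, with domains $D$ and $QD$ (see \cite{P}). Let $\Lambda$ denote either operator. In the second case, all spaces below are replaced by their images under $Q$.

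\st{Lemma 7.1.} \emph{Let $0<\sigma\le1/4$, $T-t\le R$ and $\|F\|_{C^\sigma([t,T];L(V,H))}\le R$. The solution of $Z'+\Lambda Z+FZ=h$, $Z(t)=0$, satisfies
\[
\|Z\|_{C^{1/4}([t,T];V)}\le C\|h\|_{L^\infty(t,T;H)} .
\]
If $h\in C^\sigma([t,T];H)$, then $Z\in C([t,T];D)$ and $\|Z\|_{C([t,T];D)}\le C\|h\|_{C^\sigma([t,T];H)}$. The constant depends only on $\Lambda$, $\sigma$ and $R$.}

\st{Proof.} Put $E(s)=e^{-s\Lambda}$. We have $\|\Lambda^jE(s)\|_{L(H,H)}\le Cs^{-j}$ for $j=0,1,2$, and $\|\psi\|_V^2\le\|\psi\|_H\|\psi\|_D$. Therefore
\[
\|E(s)\|_{L(H,V)}\le Cs^{-1/2},\qquad\|E(s+k)-E(s)\|_{L(H,V)}\le Ck^{1/4}s^{-3/4}.
\]
The solution is the fixed point of
\[
Z(s)=\int_t^sE(s-s')\tilde h(s')\,ds',\qquad\tilde h=h-FZ .
\]
By the first bound, this map is a contraction in $C([t,T];V)$ with the weight $e^{-\omega(s-t)}$, for $\omega$ large. So $\|\tilde h\|_{L^\infty}\le C\|h\|_{L^\infty}$, and the two bounds together give the H\"older estimate in $V$.

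If $h\in C^\sigma$, it follows that $\|\tilde h\|_{C^\sigma}\le C\|h\|_{C^\sigma}$. Then
\[
\Lambda Z(s)=\int_t^s\Lambda E(s-s')\big(\tilde h(s')-\tilde h(s)\big)\,ds'+(I-E(s-t))\tilde h(s).
\]
The integrand is bounded by $C\|h\|_{C^\sigma}(s-s')^{\sigma-1}$. Hence $\Lambda Z$ is continuous in $H$ and satisfies the stated bound.\fin

\end{document}
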